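\documentclass{llncs}

\usepackage{amsmath,amssymb}
\usepackage{cmll}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Mat}{\mathrm{M}}
\newcommand{\QCoh}{\mathbf{QCoh}}
\newcommand{\pcoh}{\mathbf{PCoh}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\VV}{\mathrm{V}}
\newcommand{\Mn}[1]{\mathcal{M}_{#1}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\Bool}{\mathbf{Bool}}
\newcommand{\web}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\tot}{{\perp\!\!\!\perp}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\der}{\mathrm{der}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title{The Free Exponential of Linear Logic\\ as a Quantum De Finetti Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We prove a quantum De Finetti theorem at every type of Linear Logic, in the form of a description of the free exponential. We work with quantum coherence spaces, an elementary variant of a model of Tsukada and Asada that contains both probabilistic coherence spaces and quantum channels. For every object $A$, we show that the layered construction of Melli\`es, Tabareau and Tasson has a limit, that this limit commutes with the tensor product, and that it is generated by the promotions of the ordinary elements of $A$. The combinatorial argument available for probabilities fails here, and the statement itself is false for real amplitudes. It follows that the elements of $!A$ are exactly those dominated by a measurement followed by a promotion, that every commutative comonoid is classical, and that total elements of $!A$ are mixtures of promotions. We also determine which functions of an unknown quantum state are computed by morphisms out of $!A$, which extends the Keane--O'Brien theorem. This gives the bridge between quantum De Finetti theorems and Linear Logic asked for by Crubill\'e.
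\end{abstract}

Two research traditions have tried to say what it means to have unboundedly many copies of a quantum system. In quantum information theory, the answer is an \emph{exchangeable} sequence: a consistent family of states on $1,2,3,\dots$ systems, invariant under permutations. The quantum De Finetti theorem says that such a sequence comes from drawing a state at random and then preparing it again and again. Any finite number of systems can be symmetrically entangled, but this entanglement cannot be extended for ever.

In the semantics of programming languages, the answer is the type $!A$ of Linear Logic. Its canonical interpretation is the free commutative comonoid over $A$. Here $A$ need not be a physical system. It may be a type of channels, of maps between channels, or of programs that call their argument many times. Its elements need not be normalised either, because programs can diverge.

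For classical probabilities, Crubill\'e~\cite{crubille} recently connected the two answers. She related De Finetti's theorem to the layered construction of the free exponential, and deduced that for a countable set $X$ the total elements of the probabilistic coherence space $!X$ are the mixtures of promotions. She left open whether there is such a connection between quantum De Finetti theorems and quantum models of Linear Logic.

In the present paper we establish this connection, for all types and all elements. It is tighter than the classical one. Classically, the exponential generated by promotions is free for a combinatorial reason. In the quantum case its freeness is itself a De Finetti theorem: it implies the usual one, and it fails over the real numbers on the same counterexample.

\section{Exchangeability in Quantum Models}\label{sect:intro}

\subsection{Quantum De Finetti theorems}

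The quantum De Finetti theorem is due to St\o rmer~\cite{stormer} and to Hudson and Moody~\cite{hudson}. Caves, Fuchs and Schack~\cite{caves} proved it again by measuring each system with an informationally complete measurement, and showed that it is false for real Hilbert spaces. There are versions for channels~\cite{fuchs}, for finite-dimensional probabilistic theories and convex cones~\cite{barrett,aubrun}, and for processes with unknown causal structure~\cite{costa}. Following Jacobs and Staton~\cite{jacobs}, Staton and Summers~\cite{staton} expressed the theorem as a categorical limit, and Fritz and Lorenzin~\cite{fritz} treated it in involutive Markov categories. In these results a copy is removed by a normalisation functional, such as the trace. A general type of Linear Logic has no such functional.

\subsection{The layered construction and quantum models of Linear Logic}

The layered construction supplies a way of removing copies by replacing $A$ with $A_\bullet:=A\with\unit$, whose second projection is a map $w:A_\bullet\to\unit$. Write $\Mn N$ for the equaliser of the $N!$ symmetries of $A_\bullet^{\otimes N}$. Applying $w$ to the last factor gives the \emph{draw-and-delete chain}
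\[
\unit=\Mn0\longleftarrow\Mn1\longleftarrow\Mn2\longleftarrow\cdots
\]

\begin{theorem}[Melli\`es, Tabareau and Tasson~\cite{mtt}]\label{th:mtt}
In a symmetric monoidal category, suppose that $A_\bullet$, the equalisers $\Mn N$ and the limit $L$ of this chain exist, and that every functor $\_\otimes B$ preserves these equalisers and this limit. Then $L$, with the map $\der:L\to A_\bullet\to A$, is the free commutative comonoid over $A$. For a commutative comonoid $(C,\Delta,\epsilon)$ and $f:C\to A$, the unique comonoid morphism $f^+:C\to L$ with $\der\circ f^+=f$ is the mediating map of the cone $(f,\epsilon)^{\otimes N}\circ\Delta_N$, where $\Delta_N:C\to C^{\otimes N}$ is the iterated comultiplication.
\end{theorem}

A $*$-autonomous category with finite products and free commutative comonoids is a model of classical Linear Logic, called a \emph{Lafont model}~\cite{mellies}. In the category $\pcoh$ of probabilistic coherence spaces~\cite{danos}, the exponential is defined by promotions, and it was shown in~\cite{cept} to be the limit above. Geoffroy, Tasson and Walch~\cite{gtw} have just proved, by another method, that integrable cones are Lafont as well.

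Quantum models have been harder to obtain. Girard's quantum coherent spaces~\cite{girard} have no exponential, and Selinger~\cite{selinger} observed that the tensor product obtained by such polarity constructions misses the entangled states. Pagani, Selinger and Valiron~\cite{psv} obtained a Lafont model by giving up all bounds on probabilities. Tsukada and Asada~\cite{tsukada} restored the bounds by using presheaves over quantum operations, an approach that goes back to~\cite{malherbe}. Their exponential comes from a free comonoid that exists for general categorical reasons. To our knowledge, it was not known what the bounded elements of a free quantum exponential are, nor whether promotions generate them.

\subsection{Contributions of the present paper}

We work in a category $\QCoh$ of \emph{quantum coherence spaces}. Its defining idea, that an element and a test may share an entangled ancilla, is taken from~\cite{tsukada}. We give a self-contained presentation with webs, and do not prove a formal equivalence with their category. Our contributions are the following.
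\begin{enumerate}
\item For \emph{every} object $A$, the space $!A$ generated by promotions is the limit of the draw-and-delete chain, also in the presence of an arbitrary side system $B$ (Theorem~\ref{th:main}). Hence it is the free exponential (Theorem~\ref{th:lafont}). This is our central result. It assumes no normalisation and no bound on dimensions.
\item We describe all the elements of $!A$ (Theorem~\ref{th:elements}). We deduce a no-broadcasting theorem at all types: every commutative comonoid is classical (Corollary~\ref{cor:broadcast}). We also deduce that morphisms out of $!A$ are just bounded power series (Corollary~\ref{cor:kleisli}).
\item We obtain a De Finetti representation for exchangeable sequences and for total elements at higher types, with a quantum parameter (Theorem~\ref{th:total}). The quantum De Finetti theorem for matrix algebras and Crubill\'e's description of the total elements of $!X$ are two instances.
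\item For $A$ of finite dimension, we characterise the functions from normalised elements of $A$ to probabilities that morphisms $!A\to\Bool$ compute (Theorem~\ref{th:factory}). In particular, we determine which coins can be tossed exactly from copies of an unknown quantum state.
\end{enumerate}

\section{Quantum Coherence Spaces}\label{sect:qcoh}

\subsection{Webs and orthogonality}

We write $\Mat_d$ for the complex $d\times d$ matrices, with matrix units $e_{ij}$ and the positive semidefinite order. We put $\Omega_d=\sum_i e_i\otimes e_i\in\CC^d\otimes\CC^d$ and $\omega_d=\Omega_d\Omega_d^*$. A \emph{POVM} is a measure with positive values in some $\Mat_m$ and with total mass $I$. It is the mathematical form of a measurement.

A \emph{web} $W$ is a countable set $\web W$ together with an integer $d_a\geq1$ for each $a\in\web W$. A \emph{vector of level $m$} on $W$ is a family $x$ of positive matrices
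\[
x_a=\sum_{i,j}x_a^{ij}\otimes e_{ij}\ \in\ \Mat_m\otimes\Mat_{d_a}\qquad(a\in\web W).
\]
The factor $\Mat_m$ is the \emph{ancilla}. The set $\VV_m(W)$ of these vectors is ordered and topologised block by block. We write $x|_F$ for $x$ with the blocks outside $F$ set to zero, and $1_a$ for the vector of level $1$ whose only non-zero block is the identity at $a$. A vector of level $1$ is \emph{faithful} if all its blocks are positive definite.

The \emph{pairing} of $x\in\VV_m(W)$ and $y\in\VV_n(W)$ is
\[
\scal xy=\sum_{a\in\web W}\sum_{i,j}x_a^{ij}\otimes y_a^{ij}\ \in\ \Mat_m\otimes\Mat_n .
\]
The term of index $a$ is the compression of $x_a\otimes y_a$ by $\Omega_{d_a}$, so it is positive. The series can thus be summed in any order, and it converges as soon as its partial sums are bounded. At level $1$ it is $\sum_a\tr(x_ay_a^{T})$. When the sum is finite, we extend the pairing linearly to families that are not positive.

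We say that $x\perp y$ if $\scal xy$ converges and is at most $I$. For a set $G$ of vectors of arbitrary levels, $G^\perp$ is the set of all vectors, of all levels, orthogonal to each member of $G$. We write $G^\circ$ for the part of $G^\perp$ of level $1$.

\begin{definition}
A \emph{quantum coherence space} $A$ is a web $W_A$ with a set of vectors $\PP(A)=\PP(A)^{\perp\perp}$ such that, for each $a$, some positive multiple of $1_a$ lies in $\PP(A)\cap\PP(A)^\perp$. Its dual is $A^\perp=(W_A,\PP(A)^\perp)$. We call \emph{elements} of $A$ the members of $\PP(A)$, and \emph{tests} on $A$ those of $\PP(A^\perp)$. We write $\PP_m(A)$ for the elements of level $m$. A set $G$ \emph{generates} $A$ if $G^{\perp\perp}=\PP(A)$, and $A$ is \emph{classical} if $\PP_1(A)$ generates it.
\end{definition}

For $x$ of level $m$ and a density matrix $\tau\in\Mat_m$, let $x[\tau]$ be the vector of level $1$ with entries $\tr(\tau x_a^{ij})$.

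\begin{lemma}\label{lem:basic}
Let $A$ be a quantum coherence space.
\begin{enumerate}
\item For each $a$ there is a bound on $\norm{x_a^{ij}}$ valid for all $x\in\PP(A)$, of all levels.
\item $\PP_m(A)$ is convex, downward closed, compact and metrisable. A vector belongs to it as soon as all its finite restrictions do.
\item Every finitely supported vector of level $1$ has a positive multiple in $\PP_1(A)$.
\item If $\Phi:\Mat_m\to\Mat_{m'}$ is completely positive and $\Phi(I)\leq I$, then applying $\Phi$ to the ancilla maps $\PP_m(A)$ into $\PP_{m'}(A)$. In particular $x[\tau]\in\PP_1(A)$ for $x\in\PP(A)$.
\item If $G$ generates $A$, then $\PP_1(A)=G^{\circ\circ}$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\epsilon1_a$ is a test, then $\sum_ix_a^{ii}\leq I/\epsilon$. By positivity $\norm{x_a^{ij}}\leq1/\epsilon$, which is (1). We have $x\perp y$ if and only if $x|_F\perp y$ for all finite $F$. Each of these conditions defines a closed, convex and downward closed set, so (2) follows from (1). Item (3) follows from (2) and the definition. For (4), note that $(\Phi\otimes\id)\scal xy\leq\Phi(I)\otimes I\leq I$. For (5), let $x\in G^{\circ\circ}$ and $y\in G^\perp$. By (4), $y[\tau]\in G^\circ$, so $\tr(\tau\scal xy)=\scal x{y[\tau]}\leq1$ for all $\tau$. Hence $x\in G^{\perp\perp}$. The converse holds because $G^\circ\subseteq G^\perp$.\qed
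\end{proof}

By (4), the order of the factors of an ancilla does not matter, and we ignore it.

\subsection{The multiplicative and additive structure}

The web $W\otimes W'$ has the pairs $(a,b)$ as points, with $d_{(a,b)}=d_ad_b$. We let $A\otimes B$ be generated by the vectors $x\otimes y$ with $x\in\PP(A)$ and $y\in\PP(B)$; levels multiply. It is a quantum coherence space, since $1_{(a,b)}=1_a\otimes1_b$ and a tensor product of tests is orthogonal to the generators. For $z$ on $W\otimes W'$ and $x$ on $W$, we write $z\cdot x$ for the vector on $W'$ obtained by pairing along $W$ only, when this series converges.

\begin{lemma}\label{lem:gen}
Let $G$ generate $A$ and $G'$ generate $B$. For a vector $z$ on $W_A\otimes W_B$, the following are equivalent:
\begin{enumerate}
\item $z$ is a test on $A\otimes B$;
\item $z\perp x\otimes y$ for all $x\in G$ and $y\in G'$;
\item $z\cdot x$ converges and is a test on $B$, for all $x\in G$.
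\end{enumerate}
In particular, the vectors $x\otimes y$ with $x\in G$ and $y\in G'$ generate $A\otimes B$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:basic}(2), each condition holds for $z$ if and only if it holds for all its finite restrictions. So we may assume that $z$ has finite support, and then $\scal z{x\otimes y}=\scal{z\cdot x}y$. As $G'^\perp=\PP(B^\perp)$, (2) and (3) are equivalent. Condition (3) does not mention $G'$, so in (2) we may replace $G'$ by $\PP(B)$. By symmetry we may then replace $G$ by $\PP(A)$, which gives (1).\qed
\end{proof}

A \emph{matrix} from $W$ to $W'$ is a vector $f\in\VV_1(W\otimes W')$. By Choi's correspondence it is a family of completely positive maps $f_{a,b}:\Mat_{d_a}\to\Mat_{d_b}$, and $(f\cdot x)_b=\sum_a(\id\otimes f_{a,b})(x_a)$. A \emph{morphism} $A\to B$ is an element of level $1$ of $A\multimap B:=(A\otimes B^\perp)^\perp$. By Lemma~\ref{lem:gen}, it is a matrix that sends a generating set of $A$, or equivalently all of $\PP(A)$, into $\PP(B)$.

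\begin{proposition}\label{prop:star}
Quantum coherence spaces and their morphisms form a $*$-auto\-no\-mous category $\QCoh$ with finite products.
\end{proposition}
\begin{proof}
Put $(g\circ f)_{a,c}=\sum_bg_{b,c}\circ f_{a,b}$. This series of completely positive maps converges, because it converges at the identity matrix: a multiple of $1_a$ is an element. We have $(g\circ f)\cdot x=g\cdot(f\cdot x)$, both sides being the sum of one positive double series. A morphism is determined by its action, by Lemma~\ref{lem:basic}(3). So we have a category.

The identity $(f\otimes g)\cdot(x\otimes y)=(f\cdot x)\otimes(g\cdot y)$ makes $\otimes$ a functor. By Lemma~\ref{lem:gen}, both bracketings of $A\otimes B\otimes C$ are generated by the vectors $x\otimes y\otimes z$. The unit $\unit$ has one block of size $1$ and is generated by the scalar $1$. Thus $\PP_m(\unit)=\{e\in\Mat_m\mid0\leq e\leq I\}$ and $\unit^\perp=\unit$. The structural isomorphisms only relabel indices, so they are natural and coherent.

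Reading a matrix backwards makes $(\_)^\perp$ an involutive contravariant functor. Morphisms $A\otimes B\to C^\perp$ and morphisms $A\to(B\otimes C)^\perp$ are both the tests of level $1$ on $A\otimes B\otimes C$. This gives $*$-autonomy.

The product $A\with B$ has the disjoint union of the webs, and $\PP_m(A\with B)=\PP_m(A)\times\PP_m(B)$. This is the orthogonal of the set of tests of $A$ and of $B$, extended by zero. The empty web gives the terminal object.\qed
\end{proof}

\subsection{Embedding quantum channels and probabilistic coherence spaces}

Let $Q_d$ have a single block of size $d$, and $\PP(Q_d)=\{I_d\}^\perp$. Its elements are the $x$ with $\sum_ix^{ii}\leq I$. Each of them is obtained from $\omega_d\in\PP_d(Q_d)$ by applying $\Phi:e_{ij}\mapsto x^{ij}$ to the ancilla, so $\omega_d$ generates $Q_d$. Three facts follow.
\begin{itemize}
\item $\PP_m(A)$ is the set of morphisms $Q_m\to A$. An element of level $m$ is thus an element with a quantum parameter.
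\item The morphisms $Q_d\to Q_e$ are exactly the completely positive maps that do not increase the trace.
\item $Q_d\otimes Q_e=Q_{de}$.
\end{itemize}

\begin{remark}\label{rem:bell}
The ancillas are needed for the last fact. The vector $\omega_2$, read at level $1$ on $Q_2\otimes Q_2$, pairs to at most $1$ with all product states, and to $2$ with the Bell state $\omega_2/2$. So the Bell state is not in $\{x\otimes y\mid x,y\in\PP_1(Q_2)\}^{\circ\circ}$. This is the defect discussed in~\cite{selinger}.
\end{remark}

A probabilistic coherence space $X$ is a web with all $d_a=1$, together with a set $\PP X=(\PP X)^{\circ\circ}$ of vectors of level $1$ that satisfies the same condition on the $1_a$. Let $\widehat X$ be the space generated by $\PP X$. By Lemma~\ref{lem:basic}(5), $\PP_1(\widehat X)=\PP X$. By Lemma~\ref{lem:gen}, $X\mapsto\widehat X$ is then a full, faithful and strong monoidal functor $\pcoh\to\QCoh$. We write $\Bool$ for the image of the space of subprobability distributions on two points.

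\section{Draw-and-Delete Chains in Quantum Coherence Spaces}\label{sect:chains}

\subsection{The equalisers of symmetries}

The symmetric group $S_n$ acts on the blocks of $W^{\otimes n}$ and on their tensor factors. We call \emph{symmetric} the vectors that it fixes.

\begin{lemma}\label{lem:sym}
There are a web $W^{(n)}$ and matrices $i_n:W^{(n)}\to W^{\otimes n}$ and $r_n:W^{\otimes n}\to W^{(n)}$, with finitely many non-zero blocks in each row and each column, such that $r_n\circ i_n=\id$ and $i_n\circ r_n=\frac1{n!}\sum_{\sigma\in S_n}\sigma$.
\end{lemma}
\begin{proof}
The blocks in one orbit form a finite-dimensional $C^*$-algebra, on which $S_n$ acts by automorphisms. The fixed points form a $C^*$-subalgebra, which is isomorphic to a finite direct sum of matrix algebras. Take these summands, for all orbits, as the blocks of $W^{(n)}$. Let $i_n$ be the inclusion and $r_n$ the average over $S_n$. Both are completely positive.\qed
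\end{proof}

\begin{lemma}\label{lem:eq}
For every $C$ in $\QCoh$, the equaliser of the symmetries of $C^{\otimes n}$ exists, and every functor $\_\otimes B$ preserves it.
\end{lemma}
\begin{proof}
On $W_C^{(n)}$, take as elements the $z$ such that $i_n\cdot z\in\PP(C^{\otimes n})$. This set is the orthogonal of the tests of $C^{\otimes n}$ pulled back along $i_n$. For a block $c$, both $i_n\cdot1_c$ and the pullback of $1_c$ along $r_n$ have finite support. By Lemma~\ref{lem:basic}(3), we have therefore defined a quantum coherence space. The matrix $i_n$ is a morphism by definition, and $r_n$ is one by convexity. If $(\sigma\otimes B)\circ f=f$ for all $\sigma$, averaging gives $f=(i_n\otimes B)\circ(r_n\otimes B)\circ f$. This factorisation is unique because $i_n\otimes B$ is a split monomorphism.\qed
\end{proof}

\subsection{The space generated by promotions}

Let $!W$ be the disjoint union of the webs $W^{(n)}$, $n\geq0$. Through the $i_n$, we identify a vector $u$ on $!W\otimes W'$ with a sequence of symmetric vectors $u_n$ on $W^{\otimes n}\otimes W'$. When a vector $\varphi$ is used as a test, we pull it back along the $r_n$ instead, and obtain symmetric vectors $\varphi_n$ with
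\[
\scal u\varphi=\sum_{n\geq0}\scal{u_n}{\varphi_n}.
\]
Conversely, by pulling back along the $i_n$, any sequence of vectors $\varphi_n$ defines a $\varphi$ for which this formula holds.

\begin{definition}
The \emph{promotion} of $x\in\PP_1(A)$ is $x^!=(x^{\otimes n})_{n\geq0}$. We let $!A$ be the space with web $!W_A$ generated by these promotions.
\end{definition}

This is a quantum coherence space. Indeed, each block of $x^!$ is bounded as $x$ ranges over $\PP_1(A)$, and it is positive definite when $x$ is a small multiple of $\sum_{a\in F}1_a$ for a suitable finite $F$. Observe that only elements of level $1$ are promoted. For a probabilistic coherence space $X$, we recover the exponential of~\cite{danos}: $!\widehat X=\widehat{!X}$.

A vector on $A_\bullet^{\otimes N}\otimes B$ is a family of vectors $z_S$ on $W_A^{\otimes S}\otimes W_B$, indexed by the sets $S\subseteq\{1,\dots,N\}$ of positions where the component $A$ of $A\with\unit$ is selected. We define a matrix $\rho_N$ from $!A$ to $A_\bullet^{\otimes N}$ by
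\[
(\rho_N\cdot u)_S=u_{\lvert S\rvert},
\]
and also write $\rho_N$ for $\rho_N\otimes B$. It is a morphism, since $\rho_N\cdot x^!=(x,1)^{\otimes N}$. The $\rho_N$ are invariant under symmetries and compatible with $w$. They therefore form a cone on the draw-and-delete chain.

\section{The De Finetti Theorem in Quantum Coherence Spaces}\label{sect:main}

\begin{theorem}\label{th:main}
Let $A$ and $B$ be quantum coherence spaces, and let $u$ be a vector, of any level, on $!W_A\otimes W_B$. If $\rho_N\cdot u\in\PP(A_\bullet^{\otimes N}\otimes B)$ for every $N$, then $u\in\PP(!A\otimes B)$.
\end{theorem}

The proof combines informationally complete measurements, as in~\cite{caves}, with the comparison between sampling with and without replacement~\cite{diaconis}. Conditioning on earlier outcomes is also a standard device in finite De Finetti theorems~\cite{konig}. The obstacle in our setting is that $A$ has no normalisation, so its tests cannot be completed into a measurement. We measure the \emph{ancillas} instead, where a complementary outcome always exists. The ancillas grow with $N$, so the estimate must not depend on their dimensions.

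\subsection{Tomography through the ancillas}

Fix a finite set $F\subseteq\web{W_A}$. Let $H$ be the real space of Hermitian families of level $1$ supported in $F$, with a Euclidean norm. Let $K=H\cap\PP_1(A)$, a compact convex set.

\begin{lemma}\label{lem:tomo}
There are $v_0,\dots,v_r\in H$, and for each $x\in\PP_m(A)$ a POVM $E_0(x),\dots,E_r(x)$ in $\Mat_m$, such that
\begin{equation}\label{eq:decomp}
x|_F=\sum_{j=0}^rE_j(x)\otimes v_j .
\end{equation}
Moreover, let $R=\max_j\norm{v_j}$, and let $x_1,\dots,x_N\in\PP(A)$ be of arbitrary levels. For $\alpha\in\{0,\dots,r\}^N$, put $E_\alpha=\bigotimes_iE_{\alpha_i}(x_i)$ and $\bar v_\alpha=\frac1N\sum_iv_{\alpha_i}$. Then
\begin{equation}\label{eq:conc}
\sum_\alpha\dist(\bar v_\alpha,K)\,E_\alpha\ \leq\ \frac R{\sqrt N}\,I .
\end{equation}
\end{lemma}
\begin{proof}
Choose a basis $t_1,\dots,t_r$ of $H$ made of positive vectors. By Lemma~\ref{lem:basic}(3), we can scale it so that $\sum_jt_j$ is a test on $A$. Let $v_1,\dots,v_r$ be the dual basis for the pairing, so that $z=\sum_j\scal z{t_j}v_j$ for $z\in H$. Every complex matrix is a complex combination of Hermitian ones. This identity therefore holds for all families supported in $F$, and hence also with an ancilla. Put $E_j(x)=\scal x{t_j}$ for $j\geq1$. These matrices are positive, with sum at most $I$. Complete them by $E_0(x)=I-\sum_{j\geq1}E_j(x)$, and put $v_0=0$. This gives~\eqref{eq:decomp}.

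For~\eqref{eq:conc}, take any density matrix $\tau$ on the tensor product of the $N$ ancillas, and draw $\alpha$ with probability $\tr(\tau E_\alpha)$. We have to bound the expectation of $\dist(\bar v_\alpha,K)$. Condition on values of $\alpha_1,\dots,\alpha_{i-1}$ of positive probability. The functional
\[
Z\ \longmapsto\ \tr\bigl(\tau\,(E_{\alpha_1}(x_1)\otimes\dots\otimes E_{\alpha_{i-1}}(x_{i-1})\otimes Z\otimes I)\bigr)
\]
on the $i$-th ancilla is positive. Once normalised, it is $\tr(\tau_i\,\_)$ for a density matrix $\tau_i$, and $\alpha_i=j$ with conditional probability $\tr(\tau_iE_j(x_i))$. By~\eqref{eq:decomp}, the conditional expectation of $v_{\alpha_i}$ is
\[
z_i:=x_i[\tau_i]\big|_F,
\]
which lies in $K$ by Lemma~\ref{lem:basic}. By convexity, $\bar z=\frac1N\sum_iz_i$ lies in $K$ too. The $v_{\alpha_i}-z_i$ are martingale differences, so they are orthogonal in $L^2$, and each has second moment at most $R^2$. Thus $\mathbb E\norm{\bar v_\alpha-\bar z}^2\leq R^2/N$, and we conclude by the Cauchy--Schwarz inequality.\qed
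\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

Let $\varphi$ be a test on $!A\otimes B$. We must show that $\scal u\varphi\leq I$, and we may assume that $\varphi$ has finite support. So $\varphi_k=0$ for $k$ greater than some $k_0$, and the $\varphi_k$ involve only a finite set $F$ of blocks of $A$ and finitely many blocks of $B$. We use Lemma~\ref{lem:tomo} for this $F$. Below, the constants $c,c_1,c_2$ depend only on $A$, $B$ and $\varphi$.

For $N\geq k_0$, define a vector $\varphi^N$ on $A_\bullet^{\otimes N}\otimes B$ by $\varphi^N_S=\binom N{\lvert S\rvert}^{-1}\varphi_{\lvert S\rvert}$. Then
\begin{equation}\label{eq:transfer}
\scal{\rho_N\cdot u}{\varphi^N}=\scal u\varphi .
\end{equation}
We will show that $\varphi^N/(1+\epsilon_N)$ is a test on $A_\bullet^{\otimes N}\otimes B$, for a sequence $\epsilon_N\to0$. The hypothesis and~\eqref{eq:transfer} then give $\scal u\varphi\leq(1+\epsilon_N)I$ for all large $N$, which proves the theorem.

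\paragraph{Reduction to an operator inequality.}
By Lemma~\ref{lem:gen}, it is enough to pair $\varphi^N$ with the generators $(x_1,e_1)\otimes\dots\otimes(x_N,e_N)\otimes b$, where $x_i\in\PP(A)$, $0\leq e_i\leq I$ and $b\in\PP(B)$. The pairing is monotone, so we may take $e_i=I$. Fix such a generator, and call $T$ its pairing with $\varphi^N$. We want $T\leq(1+\epsilon_N)I$.

For $z_1,\dots,z_k,z\in H$, put
\[
\psi_k(z_1,\dots,z_k)=\scal{z_1\otimes\dots\otimes z_k\otimes b}{\varphi_k},
\qquad
p(z)=\sum_{k\leq k_0}\psi_k(z,\dots,z).
\]
Each $\psi_k$ is symmetric and multilinear. Its values are Hermitian matrices on the ancillas of $b$ and $\varphi$. By Lemma~\ref{lem:basic}(1) for $B$, we have $\norm{\psi_k(z_1,\dots,z_k)}\leq c\prod_i\norm{z_i}$, with $c$ independent of $b$ and of its level. Since $\varphi$ is a test on $!A\otimes B$,
\begin{equation}\label{eq:p}
p(z)=\scal{z^!\otimes b}\varphi\leq I\qquad\text{for all }z\in K.
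\end{equation}
Now expand $T$, using~\eqref{eq:decomp} at the positions $i\in S$ and $I=\sum_jE_j(x_i)$ at the other positions. We obtain
\[
T=\sum_\alpha E_\alpha\otimes U_\alpha,
\qquad\text{where}\quad
U_\alpha=\sum_{k\leq k_0}\binom Nk^{-1}\sum_{\lvert S\rvert=k}\psi_k\bigl((v_{\alpha_i})_{i\in S}\bigr).
\]

\paragraph{Comparison with the value at the empirical mean.}
The $k$-th term of $U_\alpha$ is the average of $\psi_k(v_{\alpha_{\iota(1)}},\dots,v_{\alpha_{\iota(k)}})$ over the injective maps $\iota:\{1,\dots,k\}\to\{1,\dots,N\}$. The $k$-th term of $p(\bar v_\alpha)$ is the average of the same quantity over all maps. The proportion of non-injective maps is at most $k^2/2N$. Hence
\[
\norm{U_\alpha-p(\bar v_\alpha)}\leq c_1/N .
\]
The ball of radius $R$ in $H$ contains $\bar v_\alpha$, and it contains $K$ by~\eqref{eq:decomp} at level $1$. On this ball $p$ is $c_2$-Lipschitz. Together with~\eqref{eq:p}, this gives
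\[
U_\alpha\ \leq\ \Bigl(1+\frac{c_1}N+c_2\dist(\bar v_\alpha,K)\Bigr)I .
\]
Tensor this inequality with $E_\alpha$, sum over $\alpha$, and apply~\eqref{eq:conc}. We get $T\leq(1+\epsilon_N)I$ with $\epsilon_N=c_1/N+c_2R/\sqrt N$, which does not depend on the generator.\qed

\subsection{The free exponential}

\begin{theorem}\label{th:lafont}
For all $A$ and $B$ in $\QCoh$, the cone $(\rho_N)_N$ makes $!A\otimes B$ the limit of the chain $(\Mn N\otimes B)_N$. Consequently $!A$ is the free commutative comonoid over $A$, and $\QCoh$ is a Lafont model of classical Linear Logic.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:eq}, a cone with source $Z$ is a family of morphisms $g_N:Z\to A_\bullet^{\otimes N}\otimes B$ that are invariant under symmetries and compatible with $w$. Compatibility says that $(g_{N+1})_S=(g_N)_S$ for $S\subseteq\{1,\dots,N\}$. With invariance, it shows that $(g_N)_S$ is a symmetric matrix $h_k$ that depends only on $k=\lvert S\rvert$. So there is exactly one matrix $h$ from $Z$ to $!A\otimes B$ with $\rho_N\circ h=g_N$ for all $N$.

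Let $z\in\PP(Z)$. The series $h\cdot z$ converges, since its components are components of the $g_N\cdot z$. As $\rho_N\cdot(h\cdot z)=g_N\cdot z$ is an element for every $N$, Theorem~\ref{th:main} gives $h\cdot z\in\PP(!A\otimes B)$. Thus $h$ is a morphism. The rest follows from Theorem~\ref{th:mtt} and Proposition~\ref{prop:star}.\qed
\end{proof}

The next two remarks show where the quantum case departs from the classical one.

\begin{remark}
In $\pcoh$ there is a direct argument. Let $\theta_N:\Mn N\to{!A}$ multiply the component of degree $k\leq N$ by $N!/((N-k)!\,N^k)$. It sends the symmetrisation of $\bigotimes_i(x_i,1)$ below the promotion of $\frac1N\sum_ix_i$, so it is a morphism, and its coefficients tend to $1$.

In $\QCoh$ the matrix $\theta_N$ is not a morphism for $A=Q_N$ and $N\geq2$. Let $\Pi$ be the projection onto the antisymmetric subspace of $\CC^N\otimes\CC^N$. Then $\varphi_2=\frac{2N}{N-1}\Pi$ defines a test on $!Q_N$, because $\scal{x\otimes x}\Pi=\frac12((\tr x)^2-\tr x^2)\leq\frac{N-1}{2N}$. The marginals of the totally antisymmetric state of $N$ systems form an element of $\Mn N$. Its image under $\theta_N$ pairs to $2$ with this test.
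\end{remark}

\begin{remark}\label{rem:real}
If complex matrices are replaced by real ones, Theorem~\ref{th:main} is false. We use the example of~\cite{caves}. Let $Y$ be the imaginary Pauli matrix, and
\[
u_n=\tfrac12\Bigl(\bigl(\tfrac{I+Y}2\bigr)^{\otimes n}+\bigl(\tfrac{I-Y}2\bigr)^{\otimes n}\Bigr).
\]
These are real density matrices, and $\rho_N\cdot u=(\id,\tr)^{\otimes N}\cdot u_N$ is an element of $(Q_2)_\bullet^{\otimes N}$. The real positive matrix $\varphi_2=I+Y\otimes Y$ pairs to at most $1$ with every real promotion, and to $2$ with $u$. The step of the proof that breaks is~\eqref{eq:decomp}: symmetric matrices do not span the real matrices.
\end{remark}

\section{Characterising the Elements of $!A$}\label{sect:elements}

\subsection{All elements are dominated by mixtures of promotions}

Biorthogonal closures are usually hard to describe. For classical spaces we can do so, by a separation argument in the style of Effros and Winkler~\cite{effros}. We use the duality for optimal measurements~\cite[Sect.~3.1]{watrous}: for positive $Y_1,\dots,Y_s\in\Mat_m$,
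\begin{equation}\label{eq:sdp}
\max\Bigl\{\sum_j\tr(E_jY_j)\Bigm|(E_j)\text{ a POVM}\Bigr\}=\min\{\tr Z\mid Z\geq Y_j\text{ for all }j\}.
\end{equation}

\begin{proposition}\label{prop:dom}
Let $L$ be a non-empty compact metrisable space, and let $\kappa:L\to\VV_1(W_C)$ be a continuous map whose image generates $C$. A vector $u$ of level $m$ is an element of $C$ if and only if $u\leq\int_LE(d\ell)\otimes\kappa(\ell)$ for some POVM $E$ on $L$ with values in $\Mat_m$.
\end{proposition}
\begin{proof}
The pairing of such an integral with a finitely supported test $y$ is $\int E(d\ell)\otimes\scal{\kappa(\ell)}y\leq I$. This gives one direction.

Conversely, the POVMs on $L$ form a weak-$*$ compact convex set. So the integrals form a compact convex set $D$ of Hermitian families, and $D-\VV_m(W_C)$ is closed and convex. Suppose that $u\in\PP_m(C)$ lies outside it. By the Hahn--Banach theorem, some continuous linear functional $\Lambda$ satisfies $\Lambda(u)>\sup\Lambda(D-\VV_m(W_C))$. This $\Lambda$ must be positive, and by continuity it depends on finitely many blocks. Hence $\Lambda(z)=\Omega_m^*\scal zy\Omega_m$ for a finitely supported vector $y$ of level $m$.

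Put $Y(\ell)=\scal{\kappa(\ell)}y$, a continuous function of $\ell$. We have $\Omega_m^*(E\otimes Y)\Omega_m=\tr(E^TY)$, and the transpose of a POVM is a POVM. Given $\delta>0$, choose $\ell_1,\dots,\ell_s$ such that every $Y(\ell)$ is within $\delta$ of some $Y(\ell_j)$. By~\eqref{eq:sdp}, there is $Z_0$ above all the $Y(\ell_j)$ with $\tr Z_0\leq\sup\Lambda(D)$. For $\delta$ small, $Z=Z_0+\delta I$ is thus positive definite, is above all the $Y(\ell)$, and satisfies $\tr Z<\Lambda(u)$.

Conjugating the ancilla of $y$ by $Z^{-1/2}$ gives a vector orthogonal to all the $\kappa(\ell)$, that is, a test on $C$. As $u$ is an element, $\scal uy\leq I\otimes Z$. So $\Lambda(u)\leq\tr Z$, a contradiction.\qed
\end{proof}

\begin{theorem}\label{th:elements}
For a sequence $u$ of symmetric vectors $u_n\in\VV_m(W_A^{\otimes n})$, the following are equivalent:
\begin{enumerate}
\item $u$ is an element of the free exponential $!A$;
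\item $\rho_N\cdot u\in\PP_m(A_\bullet^{\otimes N})$ for all $N$;
\item there is a POVM $E$ on $\PP_1(A)$ such that $u_n\leq\int E(dx)\otimes x^{\otimes n}$ for all $n$.
\end{enumerate}
\end{theorem}
\begin{proof}
Use Theorem~\ref{th:main} with $B=\unit$, and Proposition~\ref{prop:dom} with $\kappa(x)=x^!$.\qed
\end{proof}

The integral in (3) describes a process that measures its quantum parameter, chooses $x$ according to the outcome, and then answers each call with an independent copy of $x$. The inequality cannot be replaced by an equality, as the following example shows.

\begin{example}
Let $u$ have $u_1=\lambda\omega_d$, of level $d$, and $u_n=0$ for $n\neq1$. If called exactly once, it transmits its parameter intact with probability $\lambda$. It is an element of $!Q_d$ if and only if $\lambda\leq1/d$. Indeed, (3) implies $\lambda d^2\leq\int\tr(E(dx)^Tx)\leq d$. Conversely, let $x$ range over pure states with the invariant probability measure, and take $E(dx)=d\,x^T\,dx$. Then $\int E(dx)\otimes x=(I+\omega_d)/(d+1)\geq\omega_d/d$.
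\end{example}

\subsection{Duplicable resources are classical}

The no-broadcasting theorem~\cite{barnum}, and the fact that cloning into many copies tends to a measurement~\cite{bae}, concern states. The next result is their analogue for arbitrary types. It applies to the values of \emph{any} exponential modality on $\QCoh$, free or not.

\begin{corollary}\label{cor:broadcast}
Let $C$ be a commutative comonoid in $\QCoh$. Then $C$ is classical, and every $x\in\PP_m(C)$ satisfies $x\leq\int E(dz)\otimes z$ for some POVM $E$ on $\PP_1(C)$. Moreover, for every $B$,
\[
\PP_1(C\otimes B)=\{z\otimes y\mid z\in\PP_1(C),\ y\in\PP_1(B)\}^{\circ\circ}.
\]
\end{corollary}
\begin{proof}
By Theorem~\ref{th:lafont}, there is a morphism $s:C\to{!C}$ with $\der\circ s=\id$. So $x=(s\cdot x)_1$, and Theorem~\ref{th:elements} gives the inequality. By Proposition~\ref{prop:dom}, $x$ then belongs to the space generated by $\PP_1(C)$. Hence $C$ is classical.

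By Lemma~\ref{lem:gen}, a vector $f$ of level $1$ is then a test on $C\otimes B$ if and only if $f\cdot z\in\PP_1(B^\perp)$ for all $z\in\PP_1(C)$. By Lemma~\ref{lem:basic}(5), this means that $\scal f{z\otimes y}\leq1$ for all such $z$ and all $y\in\PP_1(B)$. The same item gives the formula.\qed
\end{proof}

So the defect of Remark~\ref{rem:bell} disappears as soon as one of the two factors can be duplicated. Ancillas also disappear from the cartesian closed category.

\begin{corollary}\label{cor:kleisli}
The morphisms $!A\to B$ correspond bijectively to the functions $\PP_1(A)\to\PP_1(B)$ of the form $x\mapsto\sum_nf_n\cdot x^{\otimes n}$, where $f_n$ is a matrix from $W_A^{\otimes n}$ to $W_B$. Kleisli composition is composition of functions. The Kleisli category of $\pcoh$ embeds fully in that of $\QCoh$, and the embedding preserves products and function spaces.
\end{corollary}
\begin{proof}
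By Lemma~\ref{lem:gen}, a matrix $f$ is a morphism if and only if $f\cdot x^!\in\PP_1(B)$ for all $x\in\PP_1(A)$. This function determines the symmetric $f_n$. Indeed, scaling $x$ separates the degrees, and for each finite $F$ the set $K$ has non-empty interior in $H$, so we can polarise.

By Theorem~\ref{th:mtt}, $x^!$ is the comonoid morphism $x^+:\unit\to{!A}$. By uniqueness, $f^+\cdot x^!=(f\cdot x^!)^!$, which is the claim on composition. In particular, two spaces with the same web and the same $\PP_1$ are isomorphic in the Kleisli category. This applies to $\widehat X\with\widehat Y$ and $\widehat{X\with Y}$, and to $!\widehat X\multimap\widehat Y$ and $\widehat{!X\multimap Y}$.\qed
\end{proof}

\subsection{Total elements are mixtures of promotions}

We use Ehrhard's notion of totality, as presented in~\cite{crubille}. For $T\subseteq\PP_1(A)$, let $T^\tot$ be the set of $t\in\PP_1(A^\perp)$ with $\scal xt=1$ for all $x\in T$. A \emph{totality} on $A$ is a set $T=T^{\tot\tot}$, and the members of $T^\tot$ are the \emph{total tests}. We say that $u\in\PP_m(!A)$ is \emph{total} if $\scal u\varphi=I$ for all $\varphi\in\{x^!\mid x\in T\}^\tot$.

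\begin{theorem}\label{th:total}
Let $A$ be a quantum coherence space.
\begin{enumerate}
\item Let $t\in\PP_1(A^\perp)$ be faithful. Let $u_n\in\PP_m(A^{\otimes n})$ be symmetric, with $u_0=I$, and suppose that pairing the last factor of $u_{n+1}$ with $t$ gives $u_n$. Then there is a unique POVM $E$ on $\PP_1(A)$ such that $u_n=\int E(dx)\otimes x^{\otimes n}$ for all $n$. It is carried by $\{x\mid\scal xt=1\}$.
\item Let $T$ be a totality on $A$ with a faithful total test. Every total $u\in\PP_m(!A)$ equals $\int E(dx)\otimes x^!$ for a unique POVM $E$ on $\PP_1(A)$. For each total test $t$, this POVM is carried by $\{x\mid\scal xt=1\}$.
\item Suppose moreover that countably many total tests suffice to define $T$, as is the case when the web is finite. Then the total elements of $\PP_m(!A)$ correspond bijectively to the POVMs on $T$ with values in $\Mat_m$.
\end{enumerate}
\end{theorem}
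\begin{proof}
In case (1), $\rho_N\cdot u=(\id,t)^{\otimes N}\cdot u_N$ is an element of $A_\bullet^{\otimes N}$. So $u\in\PP_m(!A)$ by Theorem~\ref{th:main}, and $\scal{u_n}{t^{\otimes n}}=I$ for all $n$. In case (2), the same equality holds for each total test $t$, because $t^{\otimes n}$ placed in degree $n$ belongs to $\{x^!\mid x\in T\}^\tot$.

In both cases, Theorem~\ref{th:elements} gives a POVM $E$ with $u\leq u':=\int E(dx)\otimes x^!$. For $t$ as above,
\[
I=\scal{u_n}{t^{\otimes n}}\leq\scal{u'_n}{t^{\otimes n}}=\int\scal xt^n\,E(dx)\leq I .
\]
Taking $n=1$ shows that $E$ is carried by the Borel set $\{x\mid\scal xt=1\}$. Taking $t$ faithful, the positive vector $u'_n-u_n$ pairs to zero with the faithful vector $t^{\otimes n}$. So it vanishes, and $u=u'$.

The $u_n$ determine the integrals against $E$ of all monomials in the entries of $x$. These monomials span a self-adjoint unital algebra that separates the points of the compact space $\PP_1(A)$. By the Stone--Weierstrass theorem, $E$ is unique.

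In case (3), $E$ is carried by a countable intersection equal to $T$. Conversely, if $E$ is carried by $T$ and $\varphi\in\{x^!\mid x\in T\}^\tot$, then $\scal{u'}\varphi=\int\scal{x^!}\varphi\,E(dx)=I$ by monotone convergence. Finally, for a finite web, $T$ is cut out by affine equations in finite dimension, so finitely many of them suffice.\qed
\end{proof}

\begin{example}
For $A=Q_d$ and $t$ the trace, (1) is the quantum De Finetti theorem, with a quantum parameter as in~\cite{staton}. For the space of subprobability distributions on a countable set and $m=1$, (3) is the description of total elements in~\cite{crubille}. For $A=Q_d\multimap Q_e$ with $T$ the trace-preserving maps, the total elements of $\PP_1(!A)$ are the probability measures on the set of channels.
\end{example}

\section{Characterising the Functions Computed out of $!A$}\label{sect:factory}

Theorem~\ref{th:total} places a continuous space, such as $[0,1]$ or the set of density matrices, inside $!A$. Crubill\'e~\cite{crubille} asks which computations on such continuous data can be interpreted in this way. We answer this for computations that return a Boolean.

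For $A=\Bool$, such a computation is a \emph{Bernoulli factory}, and the functions that can be computed were found by Keane and O'Brien~\cite{keane}. Their theorem was extended to several coins in~\cite{paesleme}, and to a one-parameter family of pure qubit states in~\cite{dale}. The iteration in our proof is modelled on that of~\cite{keane}.

In this section the web of $A$ is finite, $t\in\PP_1(A^\perp)$ is faithful, and $S$ is a compact subset of $\{x\in\PP_1(A)\mid\scal xt=1\}$. A \emph{positive polynomial} is a function $x\mapsto\scal{x^{\otimes n}}e$ on $S$, with $e\in\VV_1(W_A^{\otimes n})$. Tensoring $e$ with $t$ raises the degree without changing the function, so positive polynomials are closed under sums. A \emph{measurement} on $n\geq1$ copies is a finite family of such vectors $e$ with sum $t^{\otimes n}$. For $A=Q_d$ and $t$ the trace, it is a POVM on $n$ systems. Running measurements on separate copies corresponds to tensoring them, and gives independent outcomes.

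\begin{theorem}\label{th:factory}
For $f:S\to[0,1]$, the following are equivalent:
\begin{enumerate}
\item there is a morphism $g:{!A}\to\Bool$ with $g\cdot x^!=(f(x),1-f(x))$ for all $x\in S$;
\item $f$ is continuous, and each of $f$ and $1-f$ is bounded below by a positive polynomial that has the same zeros in $S$;
\item there is a sequence of measurements with outcomes \emph{true}, \emph{false} and \emph{continue} which, run in turn on fresh copies of any $x\in S$, stops almost surely and returns \emph{true} with probability $f(x)$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:round}
Let $f:S\to[0,1]$ be continuous, and bounded below by a positive polynomial $q$ with the same zeros. Then some outcome of some measurement has a probability $h$ such that $h\leq f$ on $S$ and $h\geq1/8$ on $S_+=\{f\geq1/2\}$.
\end{lemma}
\begin{proof}
If $S_+$ is empty, take $h=0$. Otherwise, scale $q$ down. As $t$ is faithful, we may assume that $q$ is the probability of an outcome. Let $a$ be the probability that this outcome occurs at least twice in $m$ runs. Then $a\leq m^2q^2\leq m^2f^2$. On the compact set $S_+$, the function $q$ is bounded away from $0$. So we can fix $m$ such that $a\geq3/4$ on $S_+$.

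Next, take bases $(t_j)$ and $(v_j)$ as in the proof of Lemma~\ref{lem:tomo}, scaled so that $\sum_{j\geq1}t_j\leq t$. Complete them by $t_0=t-\sum_{j\geq1}t_j$ and $v_0=0$. Running the measurement $(t_j)$ on $N$ copies of $x$ gives an empirical mean $\bar v$ with $\mathbb E\norm{\bar v-x}^2\leq R^2/N$. The compact sets $S_+$ and $S_-=\{f\leq1/4\}$ are at distance at least $2\delta$, for some $\delta>0$. Let $b$ be the probability that $\dist(\bar v,S_+)<\delta$. By Chebyshev's inequality, for $N$ large, $b\geq3/4$ on $S_+$ and $b\leq1/m^2$ on $S_-$.

Put $h=ab/4$. It is the probability of an outcome, and $h\geq9/64$ on $S_+$. Where $f\geq1/4$, we have $h\leq1/4\leq f$. Where $f\leq1/m^2$, we have $h\leq m^2f^2\leq f$. At the remaining points, $h\leq b\leq1/m^2\leq f$.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{th:factory}]
\emph{(1) implies (2).} On $S$, we can write $f=\sum_np_n$ with $p_n(x)=\scal{x^{\otimes n}}{e_n}$ and $e_n$ positive, and likewise for $1-f$. So both functions are lower semicontinuous, and $f$ is continuous. By Hilbert's basis theorem, the ideal generated by the real polynomials $p_n$ is generated by $p_0,\dots,p_{n_0}$, for some $n_0$. Let $q=p_0+\dots+p_{n_0}$, so that $q\leq f$. If $q(x)=0$ with $x\in S$, then each of its terms vanishes at $x$. Hence all the $p_n$ vanish at $x$, and $f(x)=0$. The same argument applies to $1-f$.

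\emph{(2) implies (3).} We build functions $f_k$ satisfying (2), starting from $f_0=f$. Apply Lemma~\ref{lem:round} to $f_k$ and to $1-f_k$. Round $k$ runs one of the two resulting measurements, chosen by a fair coin. If the distinguished outcome occurs, it returns \emph{true} in the first case and \emph{false} in the second. Otherwise it continues. Call $g_k$, $h_k$ and $c_k$ the probabilities of these three results. Then
\[
g_k\leq f_k/2,\qquad h_k\leq(1-f_k)/2,\qquad 1/2\leq c_k\leq15/16 .
\]
Put $f_{k+1}=(f_k-g_k)/c_k$, so that $1-f_{k+1}=(1-f_k-h_k)/c_k$. This function is continuous. It lies between $f_k/2$ and $2f_k$, and $1-f_{k+1}$ lies between $(1-f_k)/2$ and $2(1-f_k)$. So $f_{k+1}$ takes values in $[0,1]$ and satisfies (2). By induction,
\[
f=\sum_{k<n}c_0\cdots c_{k-1}\,g_k+c_0\cdots c_{n-1}\,f_n .
\]
As $c_0\cdots c_{n-1}\leq(15/16)^n$, the procedure stops almost surely, and returns \emph{true} with probability $f$.

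\emph{(3) implies (1).} Stopping at round $k$ with a given answer is described by the tensor product of the corresponding outcomes of rounds $0,\dots,k$. The degrees of these vectors increase strictly with $k$, so together they define a matrix $g$ from $!A$ to $\Bool$. For any $x\in\PP_1(A)$, the three outcomes of a round on $n$ copies have total weight $\scal xt^n\leq1$. So $g\cdot x^!$ is a subprobability distribution, and $g$ is a morphism by Corollary~\ref{cor:kleisli}.\qed
\end{proof}

\begin{example}
Let $S$ be the set of all pure states $\psi\psi^*$ of $Q_d$. The positive polynomials are then the sums $\sum_j\lvert p_j(\psi)\rvert^2$, where the $p_j$ are homogeneous complex polynomials of a common degree. Condition (2) becomes: $f$ is continuous, and each of $f$ and $1-f$ has as zero set a complex projective algebraic set $Z$, and is at least $c\dist(\_,Z)^r$ for some $c>0$ and some integer $r\geq1$. (The distance to the empty set is taken to be $1$.) Necessity follows from the \L ojasiewicz inequality~\cite[Cor.~2.6.7]{bcr}. For sufficiency, take a positive polynomial $q$ with zero set $Z$. It is Lipschitz, so a small multiple of $q^r$ is the required lower bound.
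\end{example}

\section{Future Work}

Our blocks are finite-dimensional, and the proof of Theorem~\ref{th:main} uses this through the finite set $F$. It is natural to ask whether the result survives in a model whose blocks are arbitrary von Neumann algebras. Theorem~\ref{th:total}(2) shows that the mixing measure passes each total test almost surely. We have not decided when it is carried by the total elements if uncountably many tests are needed. Another question is to extend Theorem~\ref{th:factory} to quantum outputs, where the support of the output may vary with the input. Finally, Remark~\ref{rem:real} shows that for real amplitudes the limit of the draw-and-delete chain contains more than what promotions generate. One would like to know for which physical theories the two agree.

\end{document}
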